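\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\parskip=\smallskipamount

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dbar}{\overline\partial}
\numberwithin{equation}{section}

\title[A direct construction of complex geodesics]{A direct construction of
almost tangential complex geodesics in strongly pseudoconvex domains and
worm domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bracci, Forn\ae ss and Wold showed that near the boundary of a strongly
pseudoconvex domain of class $C^3$, each almost tangential direction or short
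chord determines a unique complex geodesic, which is a holomorphic retract.
We give a short proof that obtains the geodesic from one application of
Schauder's fixed point theorem. It needs neither Lempert's existence and
regularity theory, nor Huang's uniform estimates, nor exposing maps, and it
applies equally to worm domains. We also expose the strongly pseudoconvex
boundary points of a worm domain by an explicit formula.
\end{abstract}

\maketitle

\section{Introduction}

Let $D\subset\C^n$, $n\geq2$, be a bounded domain and let $\triangle$ be the
unit disc. Given $z\in D$ and $v\in\C^n\setminus\{0\}$, consider the
holomorphic maps $f:\triangle\to D$ with $f(0)=z$ and $f'(0)=\lambda v$,
$\lambda>0$. Those which maximize $\lambda$ are called {\sl extremal} for
$(z,v)$. A {\sl complex geodesic} is a holomorphic map $\triangle\to D$ which
is an isometry from the Poincar\'e distance $d_P$ to the Kobayashi distance
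$d_K$. When $D$ is strongly convex of class $C^k$, $k\geq3$, Lempert
\cite{Lem1,Lem2} established these properties:
\begin{itemize}
\item[(1)] there is exactly one extremal map $f_{z,v}$ for $(z,v)$;
\item[(2)] it extends to a $C^{k-2}$ embedding
$\overline\triangle\to\overline D$ taking $b\triangle$ into $bD$;
\item[(3)] its image $f_{z,v}(\triangle)$ is a holomorphic retract of $D$;
\item[(4)] it is a complex geodesic;
\item[(5)] for $w\in D\setminus\{z\}$ there is a complex geodesic $f$ through
$z$ and $w$, unique up to automorphisms of $\triangle$; its image is a
holomorphic retract, and for each $\zeta\in\triangle$ a reparametrization of
$f$ is extremal for $(f(\zeta),f'(\zeta))$.
\end{itemize}

Write $\delta(z)=\dist(z,bD)$. For $z$ close to a $C^2$ boundary, let $\pi(z)$
be the nearest boundary point, and split vectors orthogonally as $v=v_N+v_T$
with $v_T\in T^\C_{\pi(z)}bD$. Our purpose is to give a simple proof of the
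following result of Bracci, Forn\ae ss and Wold \cite[Theorem 1.1]{BFW}.

\begin{theorem}\label{thm1}
Let $D\subset\C^n$ be bounded and strongly pseudoconvex, with boundary of
class $C^k$, $3\leq k\leq\infty$. There is an $\epsilon>0$ such that, whenever
$z\in D$ and $\delta(z)<\epsilon$:
\begin{itemize}
\item[a)] properties {\rm(1)--(4)} hold for every $v$ with
$|v_N|<\epsilon|v_T|$;
\item[b)] property {\rm(5)} holds for every $w\in D$ with $|w-z|<\epsilon$ and
$|(w-z)_N|<\epsilon|(w-z)_T|$, and $d_K(z,w)$ equals the Carath\'eodory
distance $d_C(z,w)$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor1}
For $z$ and $v$ as in {\rm a)}, the Carath\'eodory and Kobayashi metrics
satisfy $g_C(z,v)=g_K(z,v)$.
\end{corollary}

Earlier results of this kind are due to Burns and Krantz \cite{BK}, Huang
\cite{Hu} and Kosi\'nski \cite{Kos}. The proof in \cite{BFW} places $D$ inside
a strongly convex domain by the exposing theorem of \cite{DFW}, takes the
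geodesic provided there by Lempert's theory, and shows that it is small by
means of Huang's uniform boundary estimates. The first step can be shortened:
Huang had already used a non-injective map of Forn\ae ss
\cite[Proposition 1]{F} for this purpose. For this route, and for extensions
to $C^{2,\alpha}$ boundaries which we do not pursue, see \cite{KN,KNT,Nik}.
It still rests on Lempert's global theory and on uniform estimates for
geodesics.

Our proof removes both of these ingredients. After an affine rescaling, the
complex line through the given data cuts out almost the unit disc. We correct
this flat disc by a fixed point argument, whose estimates use only Fourier
series and the chain rule. The resulting disc is small and regular by
construction, and the argument principle gives the rest. Apart from Schauder's
theorem, the one substantial result we quote is the solvability of the
$\dbar$-equation on pseudoconvex domains, without estimates.

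Several of the ideas are classical. Stationary discs, their perturbation and
their left inverses are due to Lempert. The rescaling is Pinchuk's, and a
version of it was applied to this problem in \cite{Kos}. Equations of
Bishop's type \cite{Bi} were used for small stationary discs by Tumanov
\cite{Tu}. What we add is a triangular system which also contains the
interpolation conditions, and which is solved uniformly even when the
prescribed points coalesce or approach the boundary of the disc.

The worm domains of \cite{DF} are bounded, pseudoconvex and $C^\infty$-smooth,
but their closures need not have Stein neighbourhood bases. With Kohn's
solution of the $\dbar$-equation, the same proof covers them.

\begin{theorem}\label{thm2}
Let $D$ be a worm domain, or any bounded pseudoconvex domain of class
$C^\infty$, and let $K\subset bD$ be a compact set of strongly pseudoconvex
points. Then Theorem \ref{thm1} and Corollary \ref{cor1} hold for $D$, with
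$k=\infty$ and with $\dist(z,K)$ in place of $\delta(z)$.
\end{theorem}

Taking for $K$ a small neighbourhood in $bD$ of a strongly pseudoconvex point
gives \cite[Theorem 1.3]{BFW}. In \cite{BFW} that result is derived from the
worm case of the next theorem, whose proof there requires an iterative
splitting lemma. We make no use of this theorem, but we include a short proof
in Section \ref{expose}.

\begin{theorem}\label{thm3}
Let $D$ be as in Theorem \ref{thm2} and let $p\in bD$ be strongly
pseudoconvex. There is a $C^\infty$ embedding
$\phi:\overline D\to\overline{\B^n}$, holomorphic on $D$, which takes $p$, and
no other point, to the unit sphere $b\B^n$.
\end{theorem}

\section{The Proof of Theorem \ref{thm1} and Theorem \ref{thm2}}

We write points as $x=(x_1,x_2)\in\C\times\C^{n-1}$, and split maps in the
same way. The complex gradient $\partial r/\partial x$ is denoted by
$\partial r=(\partial_1r,\partial_2r)$, and a dot denotes the complex bilinear
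product. We first reduce everything except (2) to one property.

\begin{lemma}\label{schwarz}
Suppose that a holomorphic function $F:D\to\triangle$ has exactly one
holomorphic right inverse $\varphi:\triangle\to D$. Then $\varphi$ is a
complex geodesic, its image is a holomorphic retract, and $d_C=d_K$ and
$g_C=g_K$ along it. Up to reparametrization, $\varphi$ is the unique extremal
map for each $(\varphi(\zeta),\varphi'(\zeta))$, and the unique complex
geodesic through any two of its points.
\end{lemma}

\begin{proof}
The map $\varphi\circ F$ is a retraction. Since $F\circ\varphi=\id$,
\[
d_P(a,b)\leq d_C(\varphi(a),\varphi(b))\leq d_K(\varphi(a),\varphi(b))
\leq d_P(a,b),
\]
and likewise for the metrics. Let $\psi:\triangle\to D$ be holomorphic. If
$\psi(0)=\varphi(0)$ and $\psi'(0)=\lambda\varphi'(0)$ with $\lambda\geq1$,
the Schwarz lemma gives $F\circ\psi=\id$, so $\psi=\varphi$. This proves
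unique extremality at $0$. It follows at every point, because the hypothesis
also holds for $m^{-1}\circ F$ and $\varphi\circ m$ when $m$ is an
automorphism of $\triangle$. If $\psi$ is a complex geodesic through two
points of $\varphi(\triangle)$, then $m=F\circ\psi$ preserves the Poincar\'e
distance between two distinct points. So $m$ is an automorphism, and
$\psi\circ m^{-1}=\varphi$.
\end{proof}

\subsection{Stationary discs through two points}

Let $r$ be a real $C^1$ function, and let $f\in C^1(\overline\triangle,\C^n)$
be holomorphic on $\triangle$, with values in the domain of $r$. We call $f$
{\sl stationary} for $r$ if $r\circ f<0$ on $\triangle$, $r\circ f=0$ on
$b\triangle$, and there is a continuous function $\mu$ on $b\triangle$ with
$\re\mu>0$ such that
\[
\tilde f(\zeta)=\zeta\,\mu(\zeta)\,\partial r(f(\zeta))
\]
extends continuously to $\overline\triangle$ and holomorphically to
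$\triangle$. (Lempert takes $\mu$ real; allowing complex values saves us an
equation.) This notion is invariant under complex affine changes of
coordinates and under multiplication of $r$ by positive constants.

Let $G=\{|x|\leq4\}$ and $R_0(x)=|x_2|^2-1-2\re x_1$.

\begin{proposition}\label{disc}
There is a $\sigma_0>0$, depending only on $n$, with the following property.
Let $R\in C^k(G)$, $3\leq k\leq\infty$, be real, with
$\sigma:=\|R-R_0\|_{C^3(G)}\leq\sigma_0$. Let $e=(0,e_2)$ be a unit vector,
and let $\alpha,\beta\in\C$ satisfy $|\alpha|,|\beta|\leq2$, $R(\alpha e)<0$
and $R(\beta e)<0$. Then there are a $C^{k-2}$ embedding
$f:\overline\triangle\to G$, stationary for $R$, and points $a,b\in\triangle$
with $f(a)=\alpha e$ and $f(b)=\beta e$. If $\alpha=\beta$, then $f'(a)$ is a
positive multiple of $e$.
\end{proposition}

\begin{proof}
Let $W^m$ be the Sobolev space of functions $h=\sum c_j\zeta^j$ on
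$b\triangle$ with $\sum(1+j^2)^m|c_j|^2<\infty$. It is an algebra for
$m\geq1$. By the Cauchy--Schwarz inequality, its elements without negative
frequencies extend to holomorphic functions of class
$C^{m-1}(\overline\triangle)$. Denote by $\mathcal A$ the space of such
$\C^n$-valued maps for $m=2$. The closed balls of $\mathcal A$ are compact in
$C^1(\overline\triangle)$, since
$\sum_{j>J}j|c_j|\leq J^{-1/2}\|h\|_{W^2}$. The operator
\[
Sh=\tfrac12c_0+\sum_{j>0}c_j\zeta^j
\]
has norm one on every $W^m$. The function $h-Sh$ has no positive frequencies,
and $2\re Sh=h$ for real $h$.

The constants in $O(\sigma)$ below depend only on $n$, and we decrease
$\sigma_0$ finitely many times. Since $\partial R_0=(-1,\overline{x_2})$, the
error terms
\[
E_1=R-R_0,\qquad E_2=-\overline{\partial_2R/\partial_1R}-x_2
\]
are of class $C^{k-1}$, and are $O(\sigma)$ in $C^2(G)$.

{\sl Step 1: The fixed point.} For $(x,u)\in\C^n\times\C^n$ near $(0,e)$,
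completing the square gives
\[
R_0(x+su)=|u_2|^2\bigl(|s-\gamma|^2-\lambda^2\bigr),\qquad s\in\C.
\]
Here $\gamma\in\C$ and $\lambda>0$ are smooth functions of $(x,u)$, equal to
$0$ and $1$ at $(0,e)$. Put
\[
\ell(\zeta)=x+(\gamma+\lambda\zeta)u,\qquad
a=\frac{\alpha-\gamma}{\lambda},\qquad b=\frac{\beta-\gamma}{\lambda}.
\]
Then $R_0\circ\ell=0$ on $b\triangle$, and $\ell(a)=x+\alpha u$. We seek $f$
in the form $f=\ell+h$ with $h\in\mathcal A$.

We do not yet know that $a,b\in\triangle$. We therefore extend each of $h$
and $h'$ to $\C$, giving it at $\zeta$ its value at $\zeta/|\zeta|$ when
$|\zeta|>1$. This also extends $f$. Set $h[a,b]=(h(b)-h(a))/(b-a)$ if
$\alpha\neq\beta$, and $h[a,b]=h'(a)$ if $\alpha=\beta$. The extended $h$ has
Lipschitz constant at most $\sup|h'|$, so in both cases
\begin{equation}\label{dd}
|h[a,b]|\leq\sup|h'|.
\end{equation}

Consider the convex set
\[
X=\{(h,x,u)\in\mathcal A\times\C^n\times\C^n:\
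\|h\|_{W^2}\leq\tau,\ |x|\leq\tau,\ |u-e|\leq\tau\},
\]
which is compact when $h$ is given the $C^1$ topology. Fix $\tau=\tau(n)>0$ so
small that on $X$ we have $\lambda\geq1/2$, $|a|,|b|\leq3$, and
$|f(\zeta)|<4$ for $|\zeta|\leq3$. Define $T(h,x,u)=(h^*,x^*,u^*)$ by the
successive formulas
\begin{align}
h_2^*&=-S(E_2\circ f),\label{T1}\\
h_1^*&=S\bigl(|\ell_2+h_2^*|^2-|\ell_2|^2+E_1\circ f\bigr),\label{T2}\\
u^*&=e-h^*[a,b]/\lambda,\label{T3}\\
x^*&=\alpha(e-u^*)-h^*(a).\label{T4}
\end{align}
On $X$ the maps $f$ are bounded in $W^2$ and in $C^1$, so the chain rule gives
$\|E_i\circ f\|_{W^2}=O(\sigma)$. Reading the four lines in order and using
\eqref{dd}, we obtain
\begin{equation}\label{small}
\|h^*\|_{W^2}+|u^*-e|+|x^*|=O(\sigma).
\end{equation}
Thus $T(X)\subset X$ for small $\sigma_0$. Along a convergent sequence in $X$,
the functions $E_i\circ f$ converge uniformly. Hence $h_2^*$ converges in
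$L^2$, and by compactness in $C^1$. The same then holds for $h_1^*$, and so
$T$ is continuous. By Schauder's theorem, a continuous self-map of a nonempty
compact convex subset of a Banach space has a fixed point. Let $(h,x,u)$ be
one.

{\sl Step 2: Properties of the disc.} Twice the real part of \eqref{T2} reads
$R\circ f=R_0\circ\ell=0$ on $b\triangle$. Equations \eqref{T3} and \eqref{T4}
give $\lambda u+h[a,b]=\lambda e$ and $f(a)=\alpha e$. Consequently
\[
f(b)=f(a)+(b-a)\lambda e=\beta e.
\]
By \eqref{small}, the supremum and the Lipschitz constant of
$f(\zeta)-\zeta e$ on $\{|\zeta|\leq3\}$ are $O(\sigma)$. In particular, $f$
embeds $\overline\triangle$. Moreover, the function
$R(f(\zeta))-R_0(\zeta e)$ has Lipschitz constant $O(\sigma)$ there, and it
vanishes on $b\triangle$. Hence
\[
\bigl|R(f(\zeta))-(|\zeta|^2-1)\bigr|\leq\tfrac12\bigl||\zeta|-1\bigr|,
\qquad|\zeta|\leq3,
\]
so $R(f(\zeta))<0$ exactly when $|\zeta|<1$. This shows that
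$a,b\in\triangle$. If $\alpha=\beta$, we then have
$f'(a)=\lambda u+h'(a)=\lambda e$.

Take $\mu=-1/\partial_1R(f)=1+O(\sigma)$. On $b\triangle$,
\[
\zeta\mu\,\partial R(f)=\zeta\bigl(-1,\overline{f_2+E_2\circ f}\,\bigr).
\]
By \eqref{T1}, the map $f_2+E_2\circ f=\ell_2+(\id-S)(E_2\circ f)$ has no
frequencies greater than one. So the displayed continuous map has no negative
frequencies, and $f$ is stationary. This completes the proof for $k=3$.

{\sl Step 3: Higher regularity.} It suffices to show that $f\in W^m$ implies
$f\in W^{m+1}$ for integers $2\leq m\leq k-2$. With $\zeta=e^{i\theta}$ and
$s$ real, write
\[
[\psi]=\|\partial_\theta^m\psi(\cdot+s)-\partial_\theta^m\psi\|_{L^2}.
\]
If $Y\in C^{m+1}(G)$, then
$\partial_\theta^m(Y\circ f)=dY(f)\,\partial_\theta^mf+Z$. Here $dY(f)$ is
Lipschitz, and $Z\in W^1$, since $Z$ involves at most $m$ derivatives of $Y$
and $m-1$ derivatives of $f$. Therefore
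$[Y\circ f]\leq\sup|dY|\,[f]+O(|s|)$. Applying this to $E_1$, $E_2$ and
$|x_2|^2$ in \eqref{T1} and \eqref{T2} gives
\[
[f_2]\leq C\sigma[f]+O(|s|),\qquad
[f_1]\leq C[f_2]+C\sigma[f]+O(|s|).
\]
The terms $O(|s|)$ may depend on $m$, $R$ and $f$, but $C$ depends only on
$n$. For small $\sigma_0$, independent of $m$, it follows that $[f]=O(|s|)$.
This means that $f\in W^{m+1}$.
\end{proof}

\subsection{The left inverse}

From now on $D$ is as in Theorem \ref{thm1} or Theorem \ref{thm2}, and
$p\in bD$ is strongly pseudoconvex. We use two standard facts about a smooth
$\dbar$-closed $(0,1)$-form $\omega$ on a pseudoconvex open set $D'$. The
equation $\dbar u=\omega$ has a solution $u\in C^\infty(D')$
\cite[Section 4.2]{Ho}. If $D'$ is bounded with $C^\infty$ boundary and
$\omega$ is smooth on $\overline{D'}$, it has a solution
$u\in C^\infty(\overline{D'})$ (Kohn \cite{Ko}; see \cite[Theorem 2.2]{No}).
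Theorem \ref{thm1} needs only the first fact.

The next lemma is a weak form of \cite[Proposition 1]{F} and
\cite[Lemma 5]{Hu}. We prove it by the usual construction of a peak function
(compare \cite[Theorem 2.3]{No}, due to Hakim--Sibony and Pflug).

\begin{lemma}\label{map}
There are a neighbourhood $U$ of $p$, a ball $B$ centred at $0$, a function
$r\in C^k(B)$ and a holomorphic map $\Phi:D\cup U\to\C^n$, smooth on
$\overline D$, such that:
\begin{itemize}
\item[(i)] $\Phi:U\to B$ is biholomorphic, $\Phi(p)=0$,
$\Phi(\overline D\setminus U)\cap B=\emptyset$, and $r\circ\Phi$ is a defining
function for $D$ in $U$;
\item[(ii)] $r$ has positive definite real Hessian, $\partial r(0)=(-1,0)$,
and $r(0,x_2)=|x_2|^2+O(|x_2|^3)$;
\item[(iii)] $\re\bigl(\partial r(q)\cdot(q-x)\bigr)>0$ whenever $q\in B$,
$r(q)=0$ and $x\in\Phi(\overline D)\setminus\{q\}$.
\end{itemize}
\end{lemma}

\begin{proof}
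Choose a defining function $\rho\in C^k(\C^n)$ which is constant near infinity
and strictly plurisubharmonic near $p$. In the case of Theorem \ref{thm1},
take it strictly plurisubharmonic near all of $bD$. In suitable affine
coordinates, $p=0$ and
\[
\rho(z)=-2\re P(z)+H(z)+O(|z|^3),
\]
where $P=z_1+O(|z|^2)$ is a holomorphic polynomial and $H$ is a positive
definite Hermitian form with $H(0,z_2)=|z_2|^2$. Take a smooth cutoff function
$0\leq\chi\leq1$, equal to $1$ near $0$, on whose support $\rho$ is strictly
plurisubharmonic and $2\re P\geq c|z|^2-\rho$ for some $c>0$.

Let $D'=\{\rho<\eta\}$ in the case of Theorem \ref{thm1}, and
$D'=\{\rho<\eta\chi\}$ in the case of Theorem \ref{thm2}. For small $\eta>0$,
this set is bounded and pseudoconvex of class $C^k$, it contains $D\cup\{0\}$,
and $P\neq0$ on $\overline{D'}\cap\supp\dbar\chi$. Solve
$\dbar u=-\dbar\chi/P$ on $D'$. In both cases we may take $u$ smooth on
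$\overline D$, and after adding a constant, $\re u\geq1$ there. Put
\[
g=(u+\chi/P)^{-1},\qquad\Phi(z)=(g(z),z_2).
\]
Then $g$ is holomorphic on $D$, and $\re g>0$ on $\overline D\setminus\{0\}$.
Near $0$ it extends holomorphically as $P/(1+uP)$. Thus $\Phi(0)=0$,
$d\Phi(0)=\id$ and $P=g+u(0)g^2+O(|z|^3)$. Using the local inverse of $\Phi$,
we get
\[
\tilde\rho(x):=\rho(\Phi^{-1}(x))
=-2\re x_1-2\re\bigl(u(0)x_1^2\bigr)+H(x)+O(|x|^3).
\]
Since $\re u(0)>0$, the quadratic part is positive definite on
$\{\re x_1=0\}$. So for large $C$, the function $r=\tilde\rho+C\tilde\rho^2$
has the same sign as $\tilde\rho$ and satisfies (ii) on a small ball $B_0$
about $0$, the biholomorphic image of a neighbourhood $U_0$ of $p$.

For $x\in\Phi(\overline D\cap U_0)$, the inequality in (iii) follows from the
strict convexity of $r$. The remaining points $x$ lie in the compact set
$\Phi(\overline D\setminus U_0)\subset\{\re x_1>0\}$, on which
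$\partial r(q)\cdot(q-x)\to x_1$ uniformly as $q\to0$. Hence (i)--(iii) hold
for a sufficiently small ball $B\subset B_0$ and $U=(\Phi|_{U_0})^{-1}(B)$.
\end{proof}

We now repeat Lempert's construction of a left inverse.

\begin{lemma}\label{left}
If $f:\overline\triangle\to B$ is stationary for $r$, then
$\varphi=(\Phi|_U)^{-1}\circ f$ is the only holomorphic right inverse of some
holomorphic function $F:D\to\triangle$.
\end{lemma}

\begin{proof}
Let $z\in D$. On $b\triangle$, the function
$\zeta\mapsto\tilde f(\zeta)\cdot(f(\zeta)-\Phi(z))$ is the product of
$\zeta$, $\mu$ and $\partial r(f)\cdot(f-\Phi(z))$. The last two factors have
positive real part, by (i) and (iii), so the winding number is one. The
function therefore has a single, simple zero $F(z)\in\triangle$. By the
implicit function theorem $F$ is holomorphic, and clearly $F\circ\varphi=\id$.

Suppose that $\psi:\triangle\to D$ is holomorphic and $F\circ\psi=\id$. Then
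$\tilde f\cdot(f-\Phi\circ\psi)=0$ on $\triangle$. Any cluster value
$x\in\Phi(\overline D)$ of the bounded map $\Phi\circ\psi$ at a point
$\zeta\in b\triangle$ thus satisfies $\partial r(f(\zeta))\cdot(f(\zeta)-x)=0$,
and (iii) forces $x=f(\zeta)$. By the maximum principle $\Phi\circ\psi=f$, and
(i) gives $\psi=\varphi$.
\end{proof}

\subsection{Rescaling}

\begin{proof}[Proof of Theorem \ref{thm1}, Corollary \ref{cor1} and Theorem
\ref{thm2}]
For Theorem \ref{thm1} put $K=bD$. We treat both parts together, setting $w=z$
in a) and $v=w-z$ in b). By Lemma \ref{schwarz}, it suffices to find a disc
$\varphi$ which satisfies (2) and the hypothesis of that lemma, passes through
$z$ and $w$, and in case a) is tangent to $v$ at $z$.

Suppose that for each $\epsilon=1/j$ there are data $z_j,w_j,v_j$ with no such
disc. After passing to a subsequence, $z_j$ and $w_j$ tend to a point
$p\in K$, and $v_j/|v_j|$ tends to a vector in $T_p^\C bD$. Apply Lemma
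\ref{map} at $p$. From here on we omit the index $j$, and all limits are taken
as $j\to\infty$.

Let $d$ be the unit vector in the direction of $\Phi'(z)v$ in case a), and of
$\Phi(w)-\Phi(z)$ in case b). Then $d$ converges to a unit vector with first
component zero. Let $L=\Phi(z)+\C d$. By (ii), for each small $\nu>0$ we
eventually have $r(\Phi(z)+sd)>0$ on $\{|s|=\nu\}$, whereas $r(\Phi(z))<0$. So
the strictly convex function $r|_{L\cap B}$ has a minimum point $o$, and
\[
o\to0,\qquad\partial r(o)\cdot d=0,\qquad 0<t:=\sqrt{-r(o)}\to0.
\]
Let $M$ be the inverse of the linear map
$\xi\mapsto(-\partial r(o)\cdot\xi,\xi_2)$. Then $M\to\id$ and $M(0,d_2)=d$.
Put
\[
A(x)=o+M(t^2x_1,tx_2),\qquad R=t^{-2}\,r\circ A,\qquad e=(0,d_2/|d_2|).
\]
For large $j$ we have $A(G)\subset B$. Also $R(0)=-1$ and
$\partial R(0)=(-1,0)$. On $G$, the third derivatives of $R$ are $O(t)$, and
so are the second derivatives involving $x_1$ or $\overline{x_1}$. The
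remaining second derivatives at $0$ tend to those of $|x_2|^2$, by (ii). Hence
$R\to R_0$ in $C^3(G)$.

Since $A(\C e)=L$, we may write $\Phi(z)=A(\alpha e)$ and
$\Phi(w)=A(\beta e)$. The convex function $s\mapsto R(se)$ is negative at $0$,
$\alpha$ and $\beta$, and is eventually positive on $\{|s|=2\}$. Therefore
$|\alpha|,|\beta|<2$. For large $j$, Proposition \ref{disc} now provides a
disc $f$, and $A\circ f$ is stationary for $r$. By Lemma \ref{left}, the disc
$\varphi=(\Phi|_U)^{-1}\circ A\circ f$ has all the required properties. This
is a contradiction.
\end{proof}

\section{Exposing points on Worm domains}\label{expose}

Let $D$ and $p$ be as in Theorem \ref{thm3}. We start from the same
normalization as \cite[Section 5]{BFW}, namely \cite[Lemma 3.1]{DFW}, which
does not require a Stein neighbourhood basis. It says that after an
automorphism of $\C^n$ we have $p=0$ and, for some $c>0$ and some
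neighbourhood $V$ of $0$,
\[
\re z_1\geq c|z|^2\ \text{ on }\overline D\cap V,\qquad
\overline D\cap\Gamma=\{0\},\quad\text{where }\Gamma=(-\infty,0]\times\{0\}.
\]
Following those papers, we pull $p$ out along $\Gamma$. We do so with the
logarithm of a globally defined function, so that no gluing is needed.

\begin{proof}[Proof of Theorem \ref{thm3}]
The proof of Lemma \ref{map} gives a function $g\in C^\infty(\overline D)$,
holomorphic on $D$ and near $0$, with $g(0)=0$, $dg(0)\neq0$ and $\re g>0$ on
$\overline D\setminus\{0\}$. Both $\re g$ and $\re z_1$ have a local minimum
on $\overline D$ at $0$. So after multiplying $g$ by a positive constant,
$dg(0)=dz_1$. Fix $N>\max_{\overline D}|z|$. For $0<\eta<1$ define, with the
principal logarithm,
\[
\phi_\eta(z)=\bigl(z_1+\eta\log(g(z)+e^{-N/\eta}),\,z_2\bigr).
\]
This map is smooth on $\overline D$ and holomorphic on $D$. It has three
further properties:
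\begin{itemize}
\item[(a)] $\phi_\eta\to\id$ in $C^1$ on compact subsets of
$\overline D\setminus\{0\}$ as $\eta\to0$;
\item[(b)] $\dist(\phi_\eta(z),\Gamma)\leq|z|+O(\eta)$, uniformly on
$\overline D$;
\item[(c)] $\phi_\eta$ is an injective immersion on a neighbourhood of $0$ in
$\overline D$ which does not depend on $\eta$.
\end{itemize}
Property (a) is clear. Property (b) holds because the logarithm has bounded
imaginary part, and real part bounded from above. For (c), write the local
inverse of $(g,z_2)$ as $(Z(x),x_2)$, on a ball about $0$ where
$\re\partial_1Z>0$. In the coordinates $x$, on the half $\{\re x_1\geq0\}$ of
this ball, the map $\phi_\eta$ preserves $x_2$. The $x_1$-derivative of its
first component is
\[
\partial_1Z(x)+\frac{\eta}{x_1+e^{-N/\eta}},
\]
which has positive real part. So the map is an immersion, and integration
along segments (the Noshiro--Warschawski argument) shows that it is injective.

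By (a) and (c), $\phi_\eta$ is an immersion for small $\eta$. Suppose that
$\phi_{\eta_j}(z^j)=\phi_{\eta_j}(w^j)$ with $\eta_j\to0$, $z^j\neq w^j$,
$z^j\to z$ and $w^j\to w$. If $z,w\neq0$, this contradicts (a), since $bD$ is
smooth. If $z=w=0$, it contradicts (c). If, say, $z=0\neq w$, then (a) and (b)
give $w\in\Gamma$, which is impossible. Thus $\phi_\eta$ is an embedding for
small $\eta$.

Put $y=\phi_\eta(z)-\phi_\eta(0)=\phi_\eta(z)+(N,0)$. On $\overline D\cap V$,
\[
\re y_1=\re z_1+\eta\log|1+e^{N/\eta}g(z)|\geq c|z|^2.
\]
On $\overline D\setminus V$ we have $\re y_1\to\re z_1+N>0$ uniformly as
$\eta\to0$. Fix a small $\eta$. As $|y|=O(|z|)$, there is a $C>0$ such that
$|y|^2<2C\re y_1$ on $\overline D\setminus\{0\}$. The map $\phi(z)=y/C-(1,0)$
is the required embedding.
\end{proof}

\end{document}
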